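\documentclass[11pt,a4paper,leqno]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,a4wide}

\newtheorem{Th}{Theorem}[section]
\newtheorem{Prop}[Th]{Proposition}
\newtheorem{Lemma}[Th]{Lemma}
\newtheorem{Cor}[Th]{Corollary}
\theoremstyle{definition}
\newtheorem{Remark}[Th]{Remark}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\B}{\mathscr B}
\newcommand{\Q}{\mathcal Q}
\newcommand{\E}{\mathcal E}
\newcommand{\one}{\mathbf 1}
\newcommand{\vep}{\varepsilon}
\newcommand{\cpx}{\operatorname{cpx}}

\title{Complexity of the subshift of primes\\ and of related Behrend subshifts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove, assuming no conjecture, that the subshift of primes has at least $2^{\sqrt{n/\log n}}$ blocks of length $n$ for all large $n$. The lower bound $\exp(n^{1/2-o(1)})$ holds for every set of primes of positive relative density, and in this class the exponent $1/2$ is optimal. For semiprimes, and for $k$-almost primes in general, we give an unconditional lower bound and determine the order of the logarithm of the complexity under Dickson's conjecture. For $\B$-free subshifts with $\B$ an infinite set of primes of relative density zero, we find its asymptotics unconditionally.
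\end{abstract}

\section{Introduction}

\subsection{Background and earlier work}

This paper concerns the complexity\footnote{For a subshift $X\subset\{0,1\}^{\Z}$, $\cpx_X(n)$ is the number of words of length $n$ occurring in points of $X$. The orbit closure of $y$ is denoted by $X_y$, and $\cpx_y:=\cpx_{X_y}$. As in \cite{KLZ}, a set $A\subset\N=\{1,2,\ldots\}$ is replaced by $A\cup(-A)$ when $X_{\one_A}$ is formed.} of some zero entropy subshifts of arithmetic origin. The main example is generated by the set $\PP$ of primes. In this case $\cpx_{\one_\PP}(n)$ counts the configurations which the primes form in intervals of length $n$.

The natural framework is that of $\B$-free systems \cite{DKKL}. For $\B\subset\N\setminus\{1\}$, let $\eta\in\{0,1\}^\Z$ be the indicator of the integers with no divisor in $\B$. The set $\B$ is {\em Behrend} if these integers have density zero. The subshift $X_\eta$ is contained in the $\B$-admissible\footnote{A set of integers is $\B$-{\em admissible} if it omits a residue class modulo each $b\in\B$. The subshift $X_\B$ consists of the indicators of such sets.} subshift $X_\B$. Let $\PP_k$ be the set of positive integers with exactly $k$ prime factors, counted with multiplicity. For fixed $k\ge1$,
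\begin{equation}\label{landau}
\pi_k(x):=|\PP_k\cap[1,x]|=(1+o(1))\frac{x(\log\log x)^{k-1}}{(k-1)!\,\log x}.
\end{equation}
The Behrend set $\B=\PP_2$ of semiprimes produces the primes, up to signs and units.

Kasjan, Lema\'nczyk and Zuniga Alterman \cite[Theorem 1.1]{KLZ}, presenting an argument of Tao, showed that
\begin{equation}\label{old1}
\cpx_{\one_\PP}(n)\le(4+o(1))^{n/\log n},\qquad
(2+o(1))^{n/\log n}\le\cpx_{X_\PP}(n)\le(4+o(1))^{n/\log n}.
\end{equation}
For the primes themselves, their lower bound $(2+o(1))^{n/\log n}$ requires the conjecture of Hardy and Littlewood or that of Dickson.\footnote{Dickson's conjecture: if $f_1,\ldots,f_h\in\Z[t]$ are linear, have positive leading coefficients, and no prime divides $f_1(t)\cdots f_h(t)$ for all $t\in\Z$, then $f_1(t),\ldots,f_h(t)$ are simultaneously prime for infinitely many $t\in\N$.} For semiprimes, \cite[Theorem 1.2]{KLZ} gives
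\begin{equation}\label{old2}
(2+o(1))^{\frac{n\log\log n}{2\log n}}\le\cpx_{\one_{\PP_2}}(n)\le\exp\Big((23+o(1))\frac{n(\log\log n)^2}{\log n}\Big),
\end{equation}
where the left inequality assumes Dickson's conjecture. Finally, whenever $\rho(n)/n\searrow0$, \cite[Theorem 1.3]{KLZ} provides a Behrend set $\B\subset\PP$ with $X_\eta=X_\B$ and $\limsup\cpx_\eta(n)/2^{\rho(n)}\ge1$.

Since then, Tao and Ziegler \cite{TZ} have proved that $X_{\one_\PP}$ is uncountable. Raso and Venturi \cite{RV} have related $\cpx_{X_\PP}$ to another counting problem, with the same bases $2$ and $4$. The work closest to our first result is Dubbe's lower bound \cite{Du} for the automaticity of the primes. He uses an upper bound sieve to show that the primes up to $x$ form many different patterns along arithmetic progressions of length $\exp(c(\log\log x)^2\log\log\log x)$. We know of no earlier unconditional bound of the form $\cpx_{\one_\PP}(n)\ge\exp(n^c)$ with $c>0$.

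\subsection{Results}

Our main result is such a bound.

\begin{Th}\label{t:main}
For all sufficiently large $n$,
\begin{equation}\label{main1}
\cpx_{\one_\PP}(n)\ge2^{\sqrt{n/\log n}}\qquad\text{and}\qquad\cpx_{\one_{\PP_2}}(n)\ge e^{\sqrt n/2}.
\end{equation}
More generally, let $k\ge1$ and let $A\subset\PP_k$ satisfy $\liminf_{x\to\infty}|A\cap[1,x]|/\pi_k(x)\ge\alpha>0$. Then
\begin{equation}\label{main2}
\log\cpx_{\one_A}(n)\ge\Big(\frac2e-o(1)\Big)\bigg(\frac{\alpha\,n(\log n)^{k-2}}{2^{k-1}(k-1)!}\bigg)^{1/2}.
\end{equation}
\end{Th}

The proof does not realize any prescribed configuration. For the primes, it looks at the height $x=\exp(\sqrt{n\log n})$, where an average block of length $n$ contains about $\sqrt{n/\log n}$ primes. A block with so many primes cannot occur often below $x$, so there must be many different ones. The tool is the large sieve for very long tuples, used earlier for tuples of length about $\log x$ by Vaughan \cite{Va} and Elsholtz \cite{El}.

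For $k=1$, the power of $n$ in \eqref{main2} cannot be raised, even when $\alpha=1$.

\begin{Th}\label{t:sharp}
Let $\psi:\N\to(0,\infty)$ tend to infinity. There is a set $A\subset\PP$ of relative density $1$ such that, for all large $n$,
$$
2^{\sqrt{n/\log n}}\le\cpx_{\one_A}(n)\le\exp\big(\psi(n)\sqrt{n\log n}\big).
$$
\end{Th}

We turn to upper bounds and to the consequences of Dickson's conjecture. Let $\Omega(a;z)$ be the number of prime factors $p\le z$ of $a$, counted with multiplicity, and put
$$
\varrho_k(n):=\max_{m\ge0}\big|\{1\le j\le n:\ \Omega(m+j;n)\le k-1\}\big|.
$$
Thus $\varrho_1(n)$ is the size of the largest $\PP$-admissible subset of $[1,n]$, the function studied by Hensley and Richards \cite{HeRi}.

\begin{Th}\label{t:almost}
Fix $k\ge1$. Then $(1-o(1))\pi_k(n)\le\varrho_k(n)\le(2+o(1))\pi_k(n)$ and
\begin{equation}\label{alm1}
\cpx_{\one_{\PP_k}}(n)\le(2+o(1))^{\varrho_k(n)}\le(4+o(1))^{\pi_k(n)}.
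\end{equation}
Under Dickson's conjecture,
\begin{equation}\label{alm2}
\cpx_{\one_{\PP_k}}(n)=(2+o(1))^{\varrho_k(n)}\ge(2+o(1))^{\pi_k(n)}.
\end{equation}
Moreover, $\cpx_{X_\PP}(n)=(2+o(1))^{\varrho_1(n)}$ holds unconditionally.
\end{Th}

For $k=2$ this doubles the exponent on the left of \eqref{old2} and removes a factor $\log\log n$ from the exponent on the right. The two exponents now have the same order.

For sparse sets $\B$ of primes we need no conjecture, and there is no gap between the bases. Given $\B\subset\PP$, write $V(t):=\prod_{p\in\B,\,p\le t}(1-1/p)$. Such a set is Behrend exactly when $V(t)\to0$, see \cite[Section 2]{KLZ}.

\begin{Th}\label{t:behrend}
Let $\B\subset\PP$ be infinite and suppose that\footnote{By partial summation, \eqref{dim0} holds for every set of relative density zero in $\PP$.}
\begin{equation}\label{dim0}
\sum_{p\in\B,\ t<p\le t^2}\frac1p\longrightarrow0\quad\text{as }t\to\infty.
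\end{equation}
Then $X_\eta=X_\B$ and $\cpx_\eta(n)=(2+o(1))^{nV(n)}$.
\end{Th}

This strengthens \cite[Theorem 1.3]{KLZ} in two ways.

\begin{Cor}\label{c:behrend}
{\rm(i)} Let $v:[1,\infty)\to(0,1]$ be nonincreasing, with $v(t)\to0$ and $v(t^2)/v(t)\to1$. Then there is a Behrend set $\B\subset\PP$ with $X_\eta=X_\B$ and $\cpx_\eta(n)=(2+o(1))^{nv(n)}$.

{\rm(ii)} If $\rho(n)=o(n)$, then there is a Behrend set $\B\subset\PP$ with $X_\eta=X_\B$ and $\cpx_\eta(n)\ge2^{\rho(n)}$ for {\bf all} large $n$.
\end{Cor}

The statement one would most like to have is $\cpx_{\one_\PP}(n)=(2+o(1))^{n/\log n}$, with no hypothesis. We do not prove it: \eqref{main1} reaches only the square root of this exponent, and the base $4$ in \eqref{old1} is not lowered. Our results do identify both obstacles. By Theorem~\ref{t:sharp}, a higher power of $n$ in \eqref{main1} has to come from a set of primes of relative density zero (see also Remark~\ref{r:barrier}). By Theorem~\ref{t:almost}, improving either base for $X_\PP$ in \eqref{old1} is equivalent to improving the corresponding constant for $\varrho_1(n)$.\footnote{One direction of this equivalence is pointed out in \cite[Remark 21]{RV}.} In particular, a base smaller than $4$ would lower the constant $2$ in the Brun--Titchmarsh inequality for all long intervals.

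\section{Preliminaries on blocks}

Intervals such as $[1,n]$ are intervals of integers when they index a block. We identify a block of length $n$ with its support, a subset of $[1,n]$. For $A\subset\N$, let
$$
c_A(n):=\big|\{(A-m)\cap[1,n]:\ m\ge0\}\big|.
$$
A block of the symmetrized sequence is one of these, or the mirror image of one of these, or one of the $n$ blocks covering the origin. Hence
\begin{equation}\label{onesided}
c_A(n)\le\cpx_{\one_A}(n)\le2c_A(n)+n,
\end{equation}
and it is enough to estimate $c_A(n)$.

The blocks of length $n$ in $X_\B$ are the $\B$-admissible subsets of $[1,n]$. For such subsets, only the moduli $b\le n$ impose a condition. Since $X_\eta\subset X_\B$, the two subshifts coincide as soon as every $\B$-admissible block occurs in $\eta$.

The letters $p$ and $q$ denote primes. The classical estimates that we use are stated in the Appendix.

\section{Unconditional lower bounds. Proofs of Theorems~\ref{t:main} and~\ref{t:sharp}}

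\subsection{A sieve bound for long tuples}

In this subsection and the next, $s=s(n)$ is a function with $s=n^{1/2+o(1)}$, and
$$
x:=n^s,\qquad y:=s\log n,\qquad\Q:=\PP\cap(y,n^{e/2}].
$$
As $\log y=(\frac12+o(1))\log n$, Mertens' estimate \eqref{mertens} gives
\begin{equation}\label{massQ}
\sum_{p\in\Q}\frac1p=1+o(1).
\end{equation}
Call an integer {\em good} if it has no prime factor in $\Q$, and {\em bad} otherwise.

\begin{Lemma}\label{l:tuple}
Let $\delta=\delta(n)\to0$. Uniformly over $B\subset[1,n]$ with $(1-\delta)s\le|B|\le s$,
$$
\big|\{0\le m<x:\ m+b\text{ is good for all }b\in B\}\big|\le x\exp\Big(-\Big(\frac2e-o(1)\Big)s\Big).
$$
\end{Lemma}

\begin{proof}
For $p\in\Q$, let $\nu(p)$ be the number of classes modulo $p$ met by $B$. Put $\nu(p)=0$ for $p\notin\Q$. The integers $m$ that we count avoid $\nu(p)$ classes modulo $p$, and
\begin{equation}\label{smallterms}
\frac{\nu(p)}p\le\frac sy=\frac1{\log n}.
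\end{equation}
For $p\in\Q$, the difference $|B|-\nu(p)$ is at most the number of pairs $b<b'$ in $B$ with $p\mid b'-b$. Each $b'-b$ is less than $n<y^3$, so it has at most two prime factors in $\Q$. By \eqref{massQ},
$$
\Sigma:=\sum_{p\in\Q}\frac{\nu(p)}p\ge|B|\sum_{p\in\Q}\frac1p-\binom{|B|}2\frac2y\ge(1-o(1))s.
$$

We apply the large sieve \eqref{LS} with $R=\sqrt x$. Let $l=\lfloor s/e\rfloor$. A product of $l$ distinct primes from $\Q$ is at most $n^{el/2}\le R$, so all such products contribute to the sum $G(R)$ in \eqref{LS}. We sum over the $l$ primes one after another. By \eqref{smallterms}, excluding the primes already chosen reduces each sum by at most $l/\log n$. Thus
$$
G(R)\ge\sum_{\substack{p_1<\cdots<p_l\\ p_i\in\Q}}\ \prod_{i=1}^l\frac{\nu(p_i)}{p_i}\ge\frac1{l!}\Big(\Sigma-\frac l{\log n}\Big)^l.
$$
By Stirling's formula,
$$
\log G(R)\ge l\Big(\log\frac sl+1-o(1)\Big)=\Big(\frac2e-o(1)\Big)s.
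$$
The number of $m$ is at most $3x/G(R)$, and the lemma follows.
\end{proof}

\subsection{From tuples to blocks -- proof of Theorem~\ref{t:main}}

\begin{Prop}\label{p:general}
Let $A\subset\N$ and $T:=|A\cap[1,x]|$. Suppose that, as $n\to\infty$, we have $T\ge(1-o(1))sx/n$ and only $o(T)$ elements of $A\cap[1,x]$ are bad. Then $\log c_A(n)\ge(2/e-o(1))s$.
\end{Prop}

\begin{proof}
Choose $\vep=\vep(n)\to0$ with $\vep\ge1/\log n$, so that $T\ge(1-\vep)sx/n$ and at most $\vep^2T/4$ elements of $A\cap[1,x]$ are bad. Put $K=\lfloor(1-2\vep)s\rfloor$. Let $a_1<\cdots<a_T$ be the elements of $A\cap[1,x]$, and consider the runs
$$
R_i:=\{a_i,a_{i+1},\ldots,a_{i+K-1}\},\qquad1\le i\le T-K+1.
$$

Each gap $a_{j+1}-a_j$ lies inside fewer than $K$ runs, so the diameters of the runs add up to at most $Kx$. The number of runs of diameter at least $n$ is therefore at most
$$
\frac{Kx}n\le\frac{1-2\vep}{1-\vep}\,T\le(1-\vep)T.
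$$
Each element belongs to at most $K$ runs, so at most $\vep T/4$ runs contain more than $\vep K$ bad elements. Also $K\le\vep T/4$ for large $n$. Hence there is a set $I$ of at least $\vep T/2$ indices $i$ for which $R_i$ has diameter less than $n$ and contains at most $\vep K$ bad elements.

For $i\in I$, put $m_i=a_i-1$ and
$$
B_i:=\{a-m_i:\ a\in R_i,\ a\text{ is good}\}\subset[1,n].
$$
Then $(1-4\vep)s\le|B_i|\le s$. The set $B_i$ is obtained from the block $(A-m_i)\cap[1,n]$ by taking its $K$ smallest elements and deleting at most $\vep K$ of them. By \eqref{binom}, the number of different sets $B_i$ is at most
$$
c_A(n)(e/\vep)^{\vep K}=c_A(n)e^{o(s)}.
$$
The numbers $m_i$ are distinct, they lie in $[0,x)$, and $m_i+B_i$ consists of good integers. Applying Lemma~\ref{l:tuple} to each of the different sets $B_i$, we obtain
$$
\frac{\vep T}2\le|I|\le c_A(n)\,x\exp\Big(-\Big(\frac2e-o(1)\Big)s\Big).
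$$
Since $\vep T/x\ge1/(n\log n)=e^{-o(s)}$, the assertion follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Define $s$ by
$$
s^2=\frac{\alpha\,n(\log n)^{k-2}}{2^{k-1}(k-1)!}.
$$
Then $s=n^{1/2+o(1)}$, $\log x=s\log n$ and $\log\log x=(\frac12+o(1))\log n$. By \eqref{landau},
$$
T\ge(\alpha-o(1))\pi_k(x)=(1-o(1))\frac{\alpha\,x(\log n)^{k-2}}{2^{k-1}(k-1)!\,s}=(1-o(1))\frac{sx}n.
$$
If $k=1$, there are at most $n^{e/2}=o(T)$ bad elements in $A$. If $k\ge2$, note that $p\le\sqrt x$ for $p\in\Q$. By \eqref{landau} and \eqref{massQ}, the number of bad elements of $A\cap[1,x]$ is at most
$$
\sum_{p\in\Q}\pi_{k-1}(x/p)\ll_k\frac{x(\log\log x)^{k-2}}{\log x}=o(T).
$$
Proposition~\ref{p:general} and \eqref{onesided} now give \eqref{main2}. The bounds \eqref{main1} follow, because $2/e>\log2$ and $\sqrt2/e>1/2$.
\end{proof}

\subsection{Optimality of the exponent -- proof of Theorem~\ref{t:sharp}}

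We delete the primes that are followed by an unusually short gap. The same device appears, for another purpose, in \cite[Section 1]{TZ}.

\begin{proof}[Proof of Theorem~\ref{t:sharp}]
Let $g(t):=\min\big(\log t,\ \inf_{n\ge t}\sqrt{\psi(n)}\big)$. This function is nondecreasing and tends to infinity. Let $A$ be the set of primes $p$ such that $g(\log p)\ge1$ and the next prime exceeds $p+\log p/g(\log p)$.

For large $X$, every prime $p\in(\sqrt X,X]\setminus A$ is followed by a gap of length at most $H:=\log X/g(\frac12\log X)$. By \eqref{pairs}, there are $O(HX/\log^2X)=o(X/\log X)$ such primes. So $A$ has relative density $1$, and the lower bound follows from \eqref{main2}.

For the upper bound, let $n$ be large and $L=\sqrt{n\log n}$. Suppose that $p\in A$ and $p>e^L$. If $\log p\le n$, the gap after $p$ exceeds $L/g(n)$. If $\log p>n$, it exceeds $\log p/\log\log p\ge n/\log n\ge L/g(n)$. Thus, for $m>e^L$, the block $(A-m)\cap[1,n]$ has at most $J:=1+ng(n)/L$ elements. Therefore
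$$
c_A(n)\le e^L+1+(n+1)^J\le\exp\big(O(g(n)\sqrt{n\log n})\big).
$$
Since $g(n)\le\sqrt{\psi(n)}=o(\psi(n))$, the proof is complete by \eqref{onesided}.
\end{proof}

\begin{Remark}\label{r:barrier}
Fix $\beta>1/2$ and suppose that $c_\PP(n)\ge\exp(n^\beta)$ for some large $n$. At most $\exp(n^\beta/2)$ blocks have no more than $n^\beta/(2\log(n+1))$ elements, and at most $\exp(n^\beta/2)+1$ blocks come from $m\le\exp(n^\beta/2)$. So some interval $(m,m+n]$ contains $\gg n^\beta/\log n$ primes, although the expected number $n/\log m$ is below $2n^{1-\beta}$. As far as we know, an excess by a power of $n$ has never been proved.
\end{Remark}

\section{Complexity of the subshifts of almost primes. Proof of Theorem~\ref{t:almost}}

Fix $k\ge1$. For $m\ge0$ and $2\le z\le n$, put
$$
E_z(m):=\{j\in[1,n]:\ \Omega(m+j;z)\le k-1\},\qquad P_z:=\prod_{p\le z}p^k.
$$
The set $E_z(m)$ depends only on $m$ modulo $P_z$, and $\varrho_k(n)=\max_m|E_n(m)|$. Let $\E_k(n)$ be the family of all sets contained in some $E_n(m)$.

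\subsection{The size of $\varrho_k(n)$ and of $\E_k(n)$}

\begin{Lemma}\label{l:average}
For $m\ge0$ and $2\le z\le n$, we have $\varrho_k(n)\ge|E_z(m)|\prod_{z<p\le n}(1-1/p)$.
\end{Lemma}

\begin{proof}
Let $m'=m+tP_z$, with $t$ chosen uniformly from $0\le t<\prod_{z<p\le n}p$. Then $E_z(m')=E_z(m)$. For $j\in E_z(m)$, the number $m'+j$ has no prime factor in $(z,n]$ with probability $\prod_{z<p\le n}(1-1/p)$, and in that event $j\in E_n(m')$. It remains to take the expectation of $|E_n(m')|$.
\end{proof}

\begin{Lemma}\label{l:rho}
We have $(1-o(1))\pi_k(n)\le\varrho_k(n)\le(2+o(1))\pi_k(n)$.
\end{Lemma}

\begin{proof}
Fix $0<\vep<1/3$. For the lower bound, take $z=n^{1-\vep}$. The set $E_z(0)$ contains the numbers $dp$ with $d\in\PP_{k-1}$, $d\le n^{\vep/2}$ and $z<p\le n/d$, where $\PP_0=\{1\}$. These numbers are distinct. By the Prime Number Theorem, each $d$ allows at least $(1-o(1))n/(d\log n)$ primes $p$, uniformly in $d$. So \eqref{recip} gives $|E_z(0)|\ge(1-o(1))\pi_k(n)$. By Lemma~\ref{l:average} and \eqref{mertens},
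$$
\varrho_k(n)\ge(1-\vep-o(1))\pi_k(n).
$$

For the upper bound, take $w=n^{\vep/k}$ and any $m\ge0$. For $j\in E_n(m)$, write $m+j=da$, where the prime factors of $d$ are at most $w$ and those of $a$ exceed $w$. Then $d$ has at most $k-1$ prime factors, so $d\le n^\vep$. For given $d$, the number $a$ lies in an interval of length $n/d\ge n^{1-\vep}$. There are two cases.

Suppose first that $a$ has no prime factor up to $n$. By \eqref{BT} with $R=\sqrt{n/d}/\log n$, the number of such $a$ is at most
$$
\frac{2+o(1)}{1-\vep}\cdot\frac n{d\log n}.
$$
Summing over $d$ by \eqref{recip}, we get at most $(2+o(1))\pi_k(n)/(1-\vep)$ values of $j$.

Otherwise $a$ has a prime factor in $(w,n]$. Then $k\ge2$ and $d$ has at most $k-2$ prime factors. As $w^2\le n/d$, the bound \eqref{BT} with $R=w$ leaves at most $3n/(d\log w)$ values of $a$. By \eqref{recip}, the total is
$$
O_{k,\vep}\Big(\frac{n(\log\log n)^{k-2}}{\log n}\Big)=o(\pi_k(n)).
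$$

Both estimates are uniform in $m$. Letting $\vep\to0$ proves the lemma.
\end{proof}

The next count follows Tao's argument in \cite{KLZ}, in which one fixes the residues modulo small primes and then counts subsets. Here the small primes go almost up to $n$.

\begin{Lemma}\label{l:count}
We have $2^{\varrho_k(n)}\le|\E_k(n)|\le2^{(1+o(1))\varrho_k(n)}$.
\end{Lemma}

\begin{proof}
The subsets of a largest $E_n(m)$ give the first inequality. For the second, take $z=n/\log^2n$. Every member of $\E_k(n)$ is contained in some $E_z(m)$. There are at most $P_z=e^{O(kz)}$ different sets $E_z(m)$. By Lemma~\ref{l:average} and \eqref{mertens}, each has at most $(1+o(1))\varrho_k(n)$ elements. Finally, $z=o(\varrho_k(n))$ by Lemma~\ref{l:rho}.
\end{proof}

\subsection{Realizing blocks under Dickson's conjecture}

\begin{Lemma}\label{l:dickson}
Assume Dickson's conjecture. For each $B\in\E_k(n)$ there is $m\ge0$ such that $(\PP_k-m)\cap[1,n]=B$.
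\end{Lemma}

\begin{proof}
Let $B\subset E_n(m_0)$. Put $e_j=k-1-\Omega(m_0+j;n)$ for $j\in B$, and $e_j=k+1$ for $j\in[1,n]\setminus B$. Choose distinct primes $q_1,\ldots,q_n>n$ and let
$$
M:=P_n\prod_{j:\,e_j\ge1}q_j^{e_j+1}.
$$
By the Chinese Remainder Theorem, there is $r\ge0$ with
$$
r\equiv m_0\pmod{P_n},\qquad r+j\equiv q_j^{e_j}\pmod{q_j^{e_j+1}}\quad\text{whenever }e_j\ge1.
$$
If $e_j\ge1$, then $q_j\nmid r+i$ for $i\in[1,n]\setminus\{j\}$, because $q_j>n$.

For $j\in B$, let $D_j=\gcd(r+j,M)$. This number is $q_j^{e_j}$ times the part of $m_0+j$ composed of primes up to $n$, so $D_j\in\PP_{k-1}$. Every prime factor of $M$ divides $M/D_j$ and does not divide $(r+j)/D_j$. Hence no prime factor of $M$ divides any value of the polynomials
$$
f_j(t):=\frac M{D_j}\,t+\frac{r+j}{D_j},\qquad j\in B.
$$
If $p\nmid M$, then $p>n\ge|B|$ and each $f_j$ has exactly one root modulo $p$. So $\prod_{j\in B}f_j$ has no fixed prime divisor.

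Choose $t\in\N$ with all the $f_j(t)$ prime, and put $m=Mt+r$. For $j\in B$ we have $m+j=D_jf_j(t)\in\PP_k$. For $j\notin B$, the number $m+j$ is divisible by $q_j^{k+1}$, so it is not in $\PP_k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:almost}]
An element of $\PP_k$ larger than $n^k$ has a prime factor larger than $n$. Hence $(\PP_k-m)\cap[1,n]\subset E_n(m)$ for $m\ge n^k$, and
$$
c_{\PP_k}(n)\le|\E_k(n)|+n^k.
$$
Under Dickson's conjecture we also have $c_{\PP_k}(n)\ge|\E_k(n)|$, by Lemma~\ref{l:dickson}. By the Chinese Remainder Theorem, $\E_1(n)$ is the family of $\PP$-admissible subsets of $[1,n]$, so $\cpx_{X_\PP}(n)=|\E_1(n)|$. All the assertions now follow from \eqref{onesided} and Lemmas~\ref{l:rho} and~\ref{l:count}.
\end{proof}

\section{Behrend sets of prescribed complexity. Proof of Theorem~\ref{t:behrend}}

The main step is an analogue of Dickson's conjecture for sets satisfying \eqref{dim0}. When $\sum_{p\in\B}1/p<\infty$, it is contained in \cite{ALR}.

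\begin{Prop}\label{p:allblocks}
If $\B\subset\PP$ is infinite and satisfies \eqref{dim0}, then every $\B$-admissible block occurs in $\eta$.
\end{Prop}

\begin{proof}
Let $B\subset[1,n]$ be $\B$-admissible and $h=|B|$. Choose distinct primes $q_j\in\B$ with $q_j>2n$, one for each $j\in[1,n]\setminus B$. Let $M$ be the product of these primes and of all primes in $\B\cap[1,2n]$. By admissibility and the Chinese Remainder Theorem, there is $0\le r<M$ such that $q_j\mid r+j$ for $j\notin B$ and $\gcd(r+b,M)=1$ for $b\in B$.

Put $\B'=\{p\in\B:p\nmid M\}$. It suffices to find $t\in\N$ such that none of the numbers $Mt+r+b$, $b\in B$, has a prime factor in $\B'$. Suppose that there is no such $t$. In particular, $h\ge1$. Implied constants below may depend on all the data fixed so far.

Each $p\in\B'$ exceeds $2n$, so it excludes exactly $h\le p/2$ classes of $t$ modulo $p$. Let
$$
W(z):=\prod_{p\in\B',\,p\le z}\Big(1-\frac hp\Big).
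$$
By \eqref{dim0}, $W(z^2)/W(z)\to1$. Take $u=u(h,\frac12)$ from the fundamental lemma \eqref{FL}. For large $X$, at least $\frac12XW(X)$ integers $t\in[1,X]$ survive the sieve by the primes of $\B'$ up to $X^{1/u}$. By our supposition, each survivor lies in an excluded class modulo some $p\in\B'$ with $X^{1/u}<p\le CX$, where $C=2M+n$.

Fix such a prime $p$ and an excluded class $a$, and write $t=a+pt'$. Then $t'$ lies in an interval of length $Y:=2CX/p$, and $2\le Y\le X$ for large $X$. For a survivor $t$, the integer $t'$ avoids $h$ classes modulo each prime of $\B'$ up to $Y^{1/u}$. By \eqref{FL}, or trivially if $Y<2^u$, the class contains $\ll YW(Y^{1/u})\ll YW(Y)$ survivors. Consequently, for all large $X$,
\begin{equation}\label{cover}
W(X)\ll\sum_{\substack{p\in\B\\ X^{1/u}<p\le CX}}\frac1p\,W\Big(\frac{2CX}p\Big).
\end{equation}

To handle the primes close to $X$, we average over $X$. Put $w(\tau)=W(e^\tau)$ and integrate \eqref{cover} with respect to $\log X$ over $[\Lambda,2\Lambda]$. For large $\Lambda$, this gives
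\begin{equation}\label{cover2}
\Lambda\,w(2\Lambda)\ll\bigg(\sum_{\substack{p\in\B\\ e^{\Lambda/u}<p\le e^{3\Lambda}}}\frac1p\bigg)\int_0^{2\Lambda}w(\tau)\,d\tau.
\end{equation}
The sum over $p$ tends to zero by \eqref{dim0}.

To bound the integral, let $\phi(\tau)=\tau w(\tau)$. Since $w(\tau/2)/w(\tau)\to1$, there is $\tau_0>0$ such that $\phi(\tau/2)\le\frac34\phi(\tau)$ for $\tau\ge\tau_0$. In particular, $\phi(\tau)\to\infty$. As $w$ is nonincreasing, its integral over $[\tau/2,\tau]$ is at most $\phi(\tau/2)$. Summing over dyadic intervals, we get
$$
\int_0^{2\Lambda}w(\tau)\,d\tau\le\tau_0+3\phi(2\Lambda)\ll\Lambda\,w(2\Lambda).
$$
This contradicts \eqref{cover2} as $\Lambda\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:behrend}]
Proposition~\ref{p:allblocks} gives $X_\eta=X_\B$. It remains to count the $\B$-admissible subsets of $[1,n]$.

Remove from $[1,n]$ one class modulo each $p\in\B\cap[1,n]$, chosen uniformly and independently. The remaining set is $\B$-admissible and has expected size $nV(n)$. Counting the subsets of a largest such set, we get $\cpx_\eta(n)\ge2^{nV(n)}$.

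In the other direction, fix $\vep>0$, take $u=u(1,\vep)$ from \eqref{FL}, and put $z=n^{1/u}$. Each $\B$-admissible subset of $[1,n]$ lies in one of the $e^{O(z)}$ sets obtained by removing one class modulo each $p\in\B\cap[1,z]$. By \eqref{FL}, these sets have at most $(1+\vep)nV(z)$ elements. Now $V(z)=(1+o(1))V(n)$ by \eqref{dim0}. Also $z=o(nV(n))$, since $u\ge2$ and $V(n)\gg1/\log n$. Hence $\cpx_\eta(n)\le2^{(1+\vep+o(1))nV(n)}$ for every $\vep>0$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:behrend}]
(i) Go through the primes in increasing order, and put $p$ into $\B$ exactly when
$$
\Big(1-\frac1p\Big)\prod_{q\in\B,\ q<p}\Big(1-\frac1q\Big)\ge v(p).
$$
Since $v\le1$ is nonincreasing, $f(t):=V(t)/v(t)\ge1$ for all $t$. If some prime $p\in(\sqrt t,t]$ is rejected, then
$$
V(t)\le V(p)<\frac{v(p)}{1-1/p}\le(1+o(1))v(t).
$$
If none is rejected, then $V(t)=(\frac12+o(1))V(\sqrt t)$ by \eqref{mertens}. So, for large $t$,
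$$
f(t)\le\max\big(1+o(1),\ \tfrac23f(\sqrt t)\big).
$$
As $f$ is bounded on bounded intervals, this shows first that $f$ is bounded, and then that $f(t)\to1$. Hence $V(t)\to0$, so $\B$ is Behrend. Also $V(t^2)/V(t)\to1$, which gives \eqref{dim0}. Theorem~\ref{t:behrend} now applies.

(ii) Choose $2\le t_1<t_2<\cdots$ with $t_{i+1}\ge t_i^2$ and $2\rho(n)/n\le1/i$ for all $n\ge t_i$. Let $v=1$ on $[1,t_1)$ and $v=1/i$ on $[t_i,t_{i+1})$. Then $v$ satisfies the assumptions of (i), and $nv(n)\ge2\rho(n)$ for $n\ge t_1$.
\end{proof}

\section{Appendix}

Here are the results from number theory quoted above.

\medskip\noindent\textbf{Primes and almost primes.}
The estimates of Chebyshev and Mertens \cite[\S2.2]{MV2} give $\prod_{p\le z}p=e^{O(z)}$ and, as $z\to\infty$,
\begin{equation}\label{mertens}
\sum_{p\le z}\frac1p=\log\log z+\mathrm{const}+o(1),\qquad\prod_{p\le z}\Big(1-\frac1p\Big)=\frac{e^{-\gamma}+o(1)}{\log z}.
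\end{equation}
Formula \eqref{landau} is due to Landau, see \cite[\S7.4]{MV2}. By partial summation, for fixed $l\ge0$,
\begin{equation}\label{recip}
\sum_{d\in\PP_l,\ d\le D}\frac1d=(1+o(1))\frac{(\log\log D)^l}{l!}.
\end{equation}

\medskip\noindent\textbf{The large sieve} \cite{MV1}.
Let $\mathcal C$ be a subset of $N$ consecutive integers which avoids $\nu(p)<p$ classes modulo each prime $p\le R$. Then
\begin{equation}\label{LS}
|\mathcal C|\le\frac{N+R^2}{G(R)},\qquad G(R):=\sum_{d\le R}\mu^2(d)\prod_{p\mid d}\frac{\nu(p)}{p-\nu(p)}.
\end{equation}
If all $\nu(p)=1$, then $G(R)\ge\log R$ \cite[(3.18)]{MV2}. So, for $R>1$ and any interval $I$ of length $Y$,
\begin{equation}\label{BT}
\big|\{a\in I\cap\Z:\ p\nmid a\text{ for all }p\le R\}\big|\le\frac{Y+1+R^2}{\log R}.
\end{equation}

\medskip\noindent\textbf{The fundamental lemma} \cite[Theorem 2.5]{HaRi}.
For $h\ge1$ and $\vep>0$ there is $u=u(h,\vep)\ge2$ with the following property. Let $Y\ge2^u$. From an interval of length $Y$, remove $\nu(p)\le\min(h,p/2)$ classes modulo each prime $p\le Y^{1/u}$. Then the number $Z$ of remaining integers satisfies
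\begin{equation}\label{FL}
(1-\vep)Y\prod_{p\le Y^{1/u}}\Big(1-\frac{\nu(p)}p\Big)\le Z\le(1+\vep)Y\prod_{p\le Y^{1/u}}\Big(1-\frac{\nu(p)}p\Big).
\end{equation}

\medskip\noindent\textbf{Prime pairs.}
Uniformly in $d\ge1$, the number of $p\le X$ with $p+d$ prime is $\ll\frac d{\varphi(d)}\frac X{\log^2X}$ \cite[Corollary 3.14]{MV2}. Since $\sum_{d\le H}d/\varphi(d)\ll H$,
\begin{equation}\label{pairs}
\big|\{p\le X:\ (p,p+H]\cap\PP\ne\emptyset\}\big|\ll\frac{HX}{\log^2X}.
\end{equation}

\medskip\noindent\textbf{Binomial sums.}
For $K\in\N$ and $0<\vep\le1$,
\begin{equation}\label{binom}
\sum_{l\le\vep K}\binom Kl\le\vep^{-\vep K}(1+\vep)^K\le(e/\vep)^{\vep K}.
\end{equation}

\end{document}
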